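\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\done}{\hfill$\square$\bigskip}

\begin{document}

\title{A short proof that the renormalized volume coefficients are variational}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chang and Fang that the renormalized
volume coefficients are variational in a conformal class. The first variation is
read off from the area of an explicit graph. No eikonal equation is solved, and no
infinitesimal diffeomorphism or divergence term is computed.
\end{abstract}

\section{Introduction}

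This note gives an elementary proof of a theorem of Chang and Fang [CF08] on
variational functionals in conformal geometry. Throughout, $(M^n,g)$ is a closed
Riemannian manifold with $n\geq3$. Let $\sigma_k(g)$ be the $k$-th elementary
symmetric function of the eigenvalues of the Schouten tensor. For $2k<n$,
Viaclovsky [V00] showed that $\sigma_k(g)=\mathrm{constant}$ is the
Euler--Lagrange equation of $\int_M\sigma_k(g)\,\dvol_g$ among conformal metrics
of fixed volume, provided that $k\leq2$ or $g$ is locally conformally flat.
Branson and Gover [BG08] showed that this proviso cannot be removed. Chang and Fang
found that it becomes unnecessary once $\sigma_k$ is replaced by the renormalized
volume coefficient $v^{(2k)}$, which is defined as follows.

Let $h(r)$, $0\leq r<\epsilon$, be a smooth family of metrics on $M$ with
$h(0)=g$. We regard $M$ as the boundary of $X=[0,\epsilon)\times M$ and put
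\begin{equation}\label{normal}
g_+=r^{-2}\bigl(dr^2+h(r)\bigr),\qquad E(g_+)=\Ric(g_+)+ng_+ .
\end{equation}

\begin{definition}\label{poincare}
We call $g_+$ a Poincar\'e metric for $g$ if
\begin{equation}\label{einstein}
E(g_+)=r^{n-2}K,\qquad \Tr_g(K|_{TM})=0,
\end{equation}
for a tensor $K$ which is smooth on $X$ up to the boundary.
\end{definition}

Every $g$ has a Poincar\'e metric. This is the formal construction of Fefferman
and Graham [FG85, FG12]; for the form (\ref{einstein}), see [G09, \S2] or the
proof of [GH05, Theorem 2.1]. For any family $h$, we define functions $v^{(j)}[h]$
on $M$ by the Taylor expansion
\begin{equation}\label{vdef}
v(r,x):=\sqrt{\frac{\det h(r,x)}{\det h(0,x)}}\ \sim\ \sum_{j\geq0}v^{(j)}[h](x)\,r^j .
\end{equation}
When $g_+$ is a Poincar\'e metric and $j\leq n$, the function $v^{(j)}[h]$ depends
only on $g$, as we shall see again below, and is denoted by $v^{(j)}(g)$. The
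expansion of an exact Einstein metric may also contain a term $r^n\log r$. Its
coefficient is trace-free, so it gives the same $v^{(j)}(g)$; see [G00].

\begin{theorem}[Chang--Fang]\label{main}
For $2k\leq n$, let
$$
{\cal F}_k(g)=\Bigl(\int_M\dvol_g\Bigr)^{-\frac{n-2k}{n}}\int_Mv^{(2k)}(g)\,\dvol_g .
$$
If $2k<n$, then $g$ is a critical point of ${\cal F}_k$ in its conformal class if
and only if $v^{(2k)}(g)$ is constant. If $2k=n$, then ${\cal F}_k$ is constant on
each conformal class.
\end{theorem}

\begin{remark}
The case $2k=n$ was proved earlier by Graham {\rm[G00]}. One has
$v^{(2k)}=(-2)^{-k}\sigma_k$ when $k\leq2$ or $g$ is locally conformally flat
{\rm[GJ07]}, so the theorem contains the result of Viaclovsky quoted above.
\end{remark}

We know of three earlier proofs. Let $g_t=e^{2t\phi}g$. Chang and Fang keep $g_+$
fixed and take, for each $t$, the defining function which puts $g_+$ in the form
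(\ref{normal}) with boundary metric $g_t$. This function solves an eikonal
equation. They analyze its expansion and differentiate the volume form in the
resulting moving coordinates. The shortest of the three proofs is Graham's [G09],
which follows Imbimbo, Schwimmer, Theisen and Yankielowicz [ISTY00]. It starts
from the fact that the Poincar\'e metrics of $g$ and $g_t$ agree, to the relevant
order, up to a diffeomorphism. One solves for the infinitesimal diffeomorphism,
computes the variation of $h(r)$, takes its trace, and recognizes the variation of
$v^{(2k)}$ as $-2k\phi v^{(2k)}$ plus a divergence. Finally, Juhl [J16] gave a
proof for $2k\neq n$ by means of heat kernels and the structure of the GJMS
operators.

Our idea is to adapt the metric to the defining function. We use the explicit
function $re^{t\phi}$, and make it satisfy the eikonal equation by multiplying
$g_+$ by an explicit factor. The factor is $1+O(t^2)$, so a first variation does
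not see it. The level sets of $re^{t\phi}$ are explicit graphs, and their areas
give the theorem, for $2k<n$ and $2k=n$ at once.

Apart from standard curvature formulas, the only result we quote is the existence
of a Poincar\'e metric, which is needed to state the theorem. Its conformal
covariance and the evenness of its expansion are not used. Three ideas are
borrowed. The recursion in Lemma~\ref{stable} is that of Fefferman and Graham, as
presented in [G00, GH05]. Writing the level sets of one defining function as graphs
in the coordinates of another is the device of [G00, Theorem 3.1]. The choice of
$re^{t\phi}$ is suggested by the observation in [CF08] that it agrees to first
order in $t$ with the true solution of the eikonal equation.

Section 2 contains the whole proof. In Section 3 we check the main formula directly
for $v^{(2)}$ and make two remarks on its scope.

\section{Proof of Theorem~\ref{main}}

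We write $O(t^2)$ for $t^2$ times a quantity which is smooth in all its variables,
including $t$, up to the boundary. Such error terms are preserved by taking Taylor
coefficients at the boundary, by differentiating or integrating along $M$, and by
pulling back under maps which depend smoothly on $t$.

We first note that an error $O(t^2)$ in the Einstein equation causes only an error
$O(t^2)$ in the volume coefficients. For any family $h$, let $T(r)$ be the
restriction of $r^2E(g_+)$ to the slice $\{r\}\times M$. Let $T^{(j)}$ and
$h^{(j)}$ be the coefficients of $r^j$ in the Taylor series of $T$ and $h$.

\begin{lemma}\label{stable}
Let $h_t(r)$ be families of metrics depending smoothly on $t$, with $h_t(0)=g_t$.
Suppose that $T_t^{(j)}=O(t^2)$ for $j<n$ and that $\Tr_{g_t}T_t^{(n)}=O(t^2)$.
Then
$$
v^{(j)}[h_t]=v^{(j)}(g_t)+O(t^2)\qquad\text{for } j\leq n.
$$
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{stable}.}
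With $'=\partial_r$, the Gauss and Riccati equations for the slices of any metric
(\ref{normal}) give the usual formula (see [GH05, \S2])
\begin{align*}
-2T={}&r^2h''+(1-n)rh'-r(\Tr_hh')h\\
&-r^2h'h^{-1}h'+\tfrac12r^2(\Tr_hh')h'-2r^2\Ric(h).
\end{align*}
For $j\geq1$, the coefficient of $r^j$ reads
\begin{equation}\label{recursion}
j\bigl[(j-n)h^{(j)}-(\Tr_gh^{(j)})g\bigr]=-2T^{(j)}+Q_j ,
\end{equation}
where, in local coordinates, $Q_j$ is a universal polynomial in $g^{-1}$,
$g,h^{(1)},\dots,h^{(j-1)}$ and their derivatives. The bracket multiplies the
trace-free part of $h^{(j)}$ by $j-n$ and its trace by $j-2n$. So we can solve
(\ref{recursion}) successively for $h^{(1)},\dots,h^{(n-1)}$ and $\Tr_gh^{(n)}$.
By (\ref{vdef}), $v^{(j)}[h]$ is $\frac12\Tr_gh^{(j)}$ plus a polynomial in
$g^{-1},h^{(1)},\dots,h^{(j-1)}$. Hence, for $j\leq n$,
$$
v^{(j)}[h]=V_j\bigl(g;\,T^{(1)},\dots,T^{(n-1)},\Tr_gT^{(n)}\bigr),
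$$
where $V_j$ is a universal polynomial in $g^{-1}$, the listed arguments and their
derivatives. For a Poincar\'e metric the arguments after $g$ vanish, so
$v^{(j)}(g)=V_j(g;0)$. For $h_t$ they are $O(t^2)$, so
$v^{(j)}[h_t]=V_j(g_t;0)+O(t^2)$.
\done

The theorem follows from the next formula. It says that, to first order and after
integration, a conformal factor acts as if it were constant.

\begin{claim}\label{scaling}
Let $\phi\in C^\infty(M)$ and $g_t=e^{2t\phi}g$. For $j\leq n$,
\begin{equation}\label{key}
\int_Mv^{(j)}(g_t)\,\dvol_{g_t}=\int_Me^{(n-j)t\phi}\,v^{(j)}(g)\,\dvol_g+O(t^2).
\end{equation}
\end{claim}

\noindent{\bf Proof of Claim~\ref{scaling}.}
Fix a Poincar\'e metric $g_+=r^{-2}(dr^2+h(r))$ for $g$, and regard $\phi$ as a
function on $X$ independent of $r$. For $|t|<1$ set
$$
r_t=re^{t\phi},\qquad
N_t=|d\log r_t|^2_{g_+}=1+t^2r^2|d\phi|^2_{h(r)},
$$
and
$$
\bar g_t=r_t^2N_t\,g_+=e^{2t\phi}N_t\bigl(dr^2+h(r)\bigr).
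$$
The metric $\bar g_t$ is smooth on $X$ and induces $g_t$ on $M$. By the choice of
$N_t$, we have $|dr_t|_{\bar g_t}=1$.

Let $\Phi_t(s,x)$ be the point reached from $x\in M$ by following the
$\bar g_t$-gradient of $r_t$ for time $s$, where
$0\leq s<\epsilon e^{-\max|\phi|}$. The sets $\{r_t\leq s\}$ are compact, and $r_t$
increases at unit rate along the flow. So $\Phi_t(s,\cdot)$ is a diffeomorphism of
$M$ onto $\{r_t=s\}$, depending smoothly on $(t,s)$. The gradient is a unit normal
to these level sets, and therefore
\begin{equation}\label{gauss}
\Phi_t^*\bar g_t=ds^2+h_t(s),\qquad h_t(0)=g_t ,
\end{equation}
for a smooth family of metrics $h_t(s)$. We show that each side of (\ref{key})
equals the coefficient of $s^j$ in the volume of $(M,h_t(s))$, up to $O(t^2)$.

\medskip
\noindent{\it The left side.}
For any smooth metric $\bar g$ on $X$, the conformal transformation law of the
Ricci tensor gives
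$$
r^2E(r^{-2}\bar g)=r^2\Ric(\bar g)+(n-1)r\nabla^2r+\bigl(r\Delta r-n|dr|^2+n\bigr)\bar g,
$$
with all operations on the right taken with respect to $\bar g$. The right side has
no singularity at $r=0$. Since $N_t=1+O(t^2)$, it follows that
$r^2E(N_tg_+)=r^2E(g_+)+O(t^2)=r^nK+O(t^2)$. We multiply by $e^{2t\phi}$ and pull
back by $\Phi_t$ to get
\begin{equation}\label{error}
s^2E\bigl(s^{-2}(ds^2+h_t(s))\bigr)=s^n\,\Phi_t^*\bigl(e^{(2-n)t\phi}K\bigr)+O(t^2).
\end{equation}
As $\Phi_t$ is the identity on $M$, this gives $T_t^{(i)}=O(t^2)$ for $i<n$ and
$T_t^{(n)}=e^{(2-n)t\phi}K|_{TM}+O(t^2)$. The tensor $K|_{TM}$ is trace-free for
$g$, hence for $g_t$. So Lemma~\ref{stable} applies, and the coefficient of $s^j$
in the volume of $(M,h_t(s))$ is
$$
\int_Mv^{(j)}[h_t]\,\dvol_{g_t}=\int_Mv^{(j)}(g_t)\,\dvol_{g_t}+O(t^2).
$$

\medskip
\noindent{\it The right side.}
By (\ref{gauss}), the volume of $(M,h_t(s))$ is the $\bar g_t$-area of $\{r_t=s\}$.
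In the original coordinates this hypersurface is the graph $r=se^{-t\phi(x)}$. On
it $dr^2=t^2r^2d\phi^2$, so its induced metric is
$e^{2t\phi}h(se^{-t\phi},x)+O(t^2)$. Thus
$$
\int_M\dvol_{h_t(s)}=\int_Me^{nt\phi}\,v(se^{-t\phi},x)\,\dvol_g+O(t^2).
$$
By (\ref{vdef}), the coefficient of $s^j$ here is the right side of (\ref{key}).
\done

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $D=\frac{d}{dt}|_{t=0}$. Differentiating (\ref{key}) gives
\begin{equation}\label{first}
D\int_Mv^{(2k)}(g_t)\,\dvol_{g_t}=(n-2k)\int_M\phi\,v^{(2k)}(g)\,\dvol_g .
\end{equation}
Let $V$ be the volume of $g$ and $c$ the mean value of $v^{(2k)}(g)$. Since
$D\,\dvol_{g_t}=n\phi\,\dvol_g$, we obtain
$$
D\,{\cal F}_k(g_t)=(n-2k)\,V^{-\frac{n-2k}{n}}\int_M\phi\,\bigl(v^{(2k)}(g)-c\bigr)\,\dvol_g .
$$
If $2k<n$, this vanishes for every $\phi$ exactly when $v^{(2k)}(g)\equiv c$. If
$2k=n$, it vanishes for every $g$ and every $\phi$. Then ${\cal F}_k(e^{2t\phi}g)$
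has zero derivative at every $t$, and so ${\cal F}_k(e^{2\phi}g)={\cal F}_k(g)$.
\done

\section{Verification for $v^{(2)}$}

Nothing in this section is needed for the proof. Let $J=R_g/(2(n-1))$, where $R_g$
is the scalar curvature. For a Poincar\'e metric, (\ref{recursion}) gives
$h^{(1)}=0$ and $\Tr_gh^{(2)}=-J$, so $v^{(2)}(g)=-J/2$. From
$$
J_{g_t}=e^{-2t\phi}\Bigl(J-t\Delta\phi-\frac{n-2}{2}\,t^2|d\phi|^2\Bigr)
$$
and an integration by parts, we find
$$
\int_Mv^{(2)}(g_t)\,\dvol_{g_t}
=\int_Me^{(n-2)t\phi}\Bigl(v^{(2)}(g)-\frac{n-2}{4}\,t^2|d\phi|^2\Bigr)\dvol_g .
$$
This confirms (\ref{key}) for $j=2$, and shows that its error term cannot be
improved.

\begin{remark}
For odd $n$, one can take $h$ even in $r$, with $E(g_+)$ vanishing to infinite
order. This defines $v^{(2k)}(g)$ for all $k$, and {\rm(\ref{first})} is known to
remain true {\rm[G09]}. Our argument covers this range as well. The reflection
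$r\mapsto-r$ preserves $\bar g_t$ and changes the sign of $r_t$, so $h_t$ is even
and $h_t^{(n)}=0$. The only other quantity not determined by
{\rm(\ref{recursion})} is $\Tr_gh^{(2n)}$. It is determined by
$r^2E(g_+)(\partial_r,\partial_r)$, in which the coefficient of $r^j$ is
$-\frac12j(j-2)\Tr_gh^{(j)}$ plus a polynomial in $g^{-1}$ and the earlier
$h^{(i)}$. Every Taylor coefficient of {\rm(\ref{error})} is now $O(t^2)$, so the
proofs of Lemma~\ref{stable} and Claim~\ref{scaling} apply for all $j$.
\end{remark}

\begin{remark}
The divergence terms in {\rm[CF08]} and {\rm[G09]} come from the motion of the
normal coordinates along the level sets. The area of a hypersurface does not depend
on its parametrization, which is why we never had to compute $\Phi_t$. For the same
reason, our argument does not produce the pointwise variation formula of
{\rm[ISTY00, G09]}. That formula goes beyond Theorem~\ref{main}, and is used in
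{\rm[CFG14]} to find the second variation of ${\cal F}_k$.
\end{remark}

\end{document}
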